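\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\allowdisplaybreaks

\title{A Short Classification of Quadratically Superintegrable\\
Magnetic Systems Separable in Cartesian Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Marchesiello and \v{S}nobl, of
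three-dimensional systems in a magnetic field that separate in Cartesian coordinates and have an
additional quadratic integral but no additional linear one. With one cyclic coordinate, the
problem is controlled by the planar Bertrand--Darboux equation. With two, it reduces to one
linear ordinary differential equation. We recover the eight known classes and the single maximally
superintegrable subclass. We also find that the published list must be enlarged by one family
with a constant magnetic field.
\end{abstract}

\section{Introduction}

This paper concerns a charged particle in three-dimensional Euclidean space whose
Hamilton--Jacobi equation separates in Cartesian coordinates. We ask when it has more than three
independent integrals that are \emph{quadratic}, by which we mean polynomial of order at most two
in the momenta. The system is quadratically minimally superintegrable if it has four such
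integrals, the Hamiltonian included, and maximally superintegrable if it has five.

Quadratic integrals in a magnetic field have been studied in the plane \cite{DGRW,BW,EM} and in
space \cite{MSW,MS17,HS}, and the separable systems were described in \cite{BCR,SBM}. For
Cartesian separation, the systems with an additional first-order integral are the subject of
\cite{MSW,MS17}. Marchesiello and \v{S}nobl classified the remaining ones in \cite{MS20}. They
obtained eight classes, one of which contains a maximally superintegrable subclass. Their proof,
the only one known to us, solves the ten lower-order determining equations through a branching
analysis that fills three appendices.

We give a short proof that can be checked by hand. The statement of \cite{MS20} needs one
correction. For example,
\begin{equation}\label{example}
H=\tfrac12\big(p_1^2+p_2^2+p_3^2\big)+xp_3+x^2
\quad\text{has the integral}\quad p_2(2z+p_1)-yp_3,
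\end{equation}
yet it has no additional first-order integral and lies in none of the eight classes. We prove the
classification with the family containing \eqref{example} added. The assertion of \cite{MS20} on
maximal superintegrability is confirmed without change.

We use coordinates $(x,y,z)$ and the Hamiltonian
\[
H=\tfrac12\big|\vec p+\vec A\big|^2+W,\qquad \vec B=\nabla\times\vec A\not\equiv0 .
\]
The problem is local, and all functions are taken to be real analytic on a product of intervals.
The separable systems considered in \cite{MS20}, following \cite{BCR,SBM}, are of two types.

\medskip
\noindent\textbf{Case I.} Here $\vec A=(0,0,A)$, where $A=f(x)+g(y)$, and
$V=W+\frac12A^2=F(x)+G(y)$. Writing $\kappa=p_3$, we have
\begin{equation}\label{caseI}
H=\tfrac12\big(p_1^2+p_2^2+\kappa^2\big)+U,\qquad
U=\kappa A+V=U_1+U_2,
\end{equation}
with $U_1=\kappa f+F$ and $U_2=\kappa g+G$. The coordinate $z$ is cyclic, $\dot z=\kappa+A$, and
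the Cartesian integrals are $\kappa$ and $h_j=\frac12p_j^2+U_j$, $j=1,2$.

\medskip
\noindent\textbf{Case II.} Here $\vec A=(0,A_2(x),A_3(x))$ and $W=W(x)$. Both $y$ and $z$ are
cyclic, and the Cartesian integrals are $p_2$ and $p_3$. A system belonging to both cases, up to
an exchange of $x$ and $y$, is treated under Case~II.

\medskip
An integral is \emph{additional} if it is functionally independent of $H$ and the Cartesian
integrals. In particular, any integral that depends on a cyclic coordinate is additional. As in
\cite{MS20}, the standing assumption is
\begin{equation}\label{star}
\text{there is no additional integral of first order.}\tag{$*$}
\end{equation}
Two systems are \emph{equivalent} if they differ by an isometry, a gauge transformation and an
additive constant in $H$. We often shift $\kappa$ by a constant $\gamma$; this is the gauge
transformation $A\to A+\gamma$, $V\to V+\gamma A+\frac12\gamma^2$. The letters $a,b,c,v,w$ denote
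real constants, whose meaning may change between subsections, and $l_1,l_2,l_3$ are the components
of the angular momentum.

Two ideas are taken from \cite[Sections 2 and 5]{MS20}: treating $p_3$ as a parameter of a planar
system, and differentiating an integral with respect to a cyclic coordinate. We prove what we need
of both. The simplification comes mainly from two identities. In Case~I, a mixed derivative of the
conservation law for a $z$-dependent integral is again the planar Bertrand--Darboux equation. In
Case~II, restricting the conservation law to one line in velocity space shows that the magnetic
field has a fixed direction.

Section~\ref{sec:plane} contains the planar facts, and Section~\ref{sec:necessary} reduces the
problem to integrals at most linear in the cyclic coordinates. Sections~\ref{sec:I}
and~\ref{sec:II} treat the two cases. The complete list is stated in Theorem~\ref{main} in
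Section~\ref{sec:conclusions}, where it is compared with that of \cite{MS20}.

\section{Second-order integrals of separable planar systems}\label{sec:plane}

The result of this section is classical \cite{Fris,MPW}. We derive it because we need to know how
the potential depends on the leading terms of the integral.

Consider $h_1+h_2$, where $h_1=\frac12p_1^2+U_1(x)$ and $h_2=\frac12p_2^2+U_2(y)$, and put
$U=U_1+U_2$. The time derivative reverses parity in the momenta, so the even and odd parts of an
integral are conserved separately. An even function
\begin{equation}\label{K}
K=K^{11}p_1^2+2Np_1p_2+K^{22}p_2^2+m,\qquad N=K^{12}=K^{21},
\end{equation}
is conserved if and only if
\begin{equation}\label{killing}
K^{11}_x=K^{22}_y=0,\qquad K^{11}_y=-2N_x,\qquad K^{22}_x=-2N_y,\qquad
\partial_im=2\textstyle\sum_jK^{ij}\partial_jU .
\end{equation}
Hence $N_{xx}=N_{yy}=0$. Conversely, each such $N$ determines $K^{11}$ and $K^{22}$ up to
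constants, and $m$ exists exactly when the Bertrand--Darboux equation
\begin{equation}\label{BD}
NU_1''+3N_xU_1'=NU_2''+3N_yU_2'
\end{equation}
holds. If $N=0$, then $K$ is a linear combination of $1,h_1,h_2$. If $N\ne0$ and $U$ is not
constant, then $K$ is independent of $h_1$ and $h_2$. Indeed, $\{K,h_1\}$ contains the term
$-2NU_1'p_2$, and $\{K,h_2\}$ contains $-2NU_2'p_1$.

Suppose that $N\neq0$ is a \emph{product}, that is, a function of $x$ times a function of $y$. By a
translation, a scaling of $N$ and possibly an exchange of $x$ and $y$, we reach $N=xy$, $y$ or $1$.
After division by $N$, the two sides of \eqref{BD} equal a common constant. The solutions form,
respectively, the spaces
\begin{equation}\label{E}
\begin{gathered}
\E_1=\operatorname{span}\big\{1,\,x^2+y^2,\,x^{-2},\,y^{-2}\big\},\qquad
\E_2=\operatorname{span}\big\{1,\,4x^2+y^2,\,x,\,y^{-2}\big\},\\
\E_3=\operatorname{span}\big\{1,\,x^2+y^2,\,x,\,y\big\}.
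\end{gathered}
\end{equation}

Suppose that $N=\alpha xy+\beta x+\gamma y+\delta$ is not a product. For each $x$, the functions
$N$ and $N_x$ of $y$ are then linearly independent. Applying $\partial_x^2$ to \eqref{BD} gives
$NU_1^{(4)}+5N_xU_1'''=0$, so $U_1'''=0$. Likewise $U_2'''=0$. If $\alpha\ne0$, the coefficient of
$xy$ in \eqref{BD} gives $U_1''=U_2''$. If $\alpha=0$, then $\beta\gamma\neq0$, and the
coefficients of $x$ and $y$ give $4U_1''=U_2''$ and $U_1''=4U_2''$. In both cases $U\in\E_3$.

Finally, a nonzero odd quadratic integral has the form $(t_1+ry)p_1+(t_2-rx)p_2$, where
\[
(t_1+ry)U_1'+(t_2-rx)U_2'=0 .
\]
If $r\neq0$, the mixed derivative gives $U_1''=U_2''$, so $U\in\E_3$. If $r=0$ and neither $U_j$ is
constant, then $t_1t_2\ne0$ and $U$ is affine. We have proved the following.

\begin{Proposition}\label{plane}
Let $N\ne0$ satisfy $N_{xx}=N_{yy}=0$. For $N=xy$, $y$, $1$, the solutions $U$ of \eqref{BD} form
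$\E_1$, $\E_2$, $\E_3$, respectively. If $N$ is not a product, every solution lies in $\E_3$. If
$U\notin\E_3$ and neither $U_j$ is constant, there is no nonzero odd quadratic integral.
\end{Proposition}

\section{A necessary condition for dependence on cyclic coordinates}\label{sec:necessary}

We return to three dimensions. The leading part of an integral of order $n$ commutes with
$\frac12|\vec p|^2$, so it is a Killing tensor of rank $n$. We use the standard fact that the
components of such a tensor are polynomials of degree at most $n$; see \cite{MPW}.

A derivative of an integral with respect to a cyclic coordinate is again an integral. For a
quadratic integral $X$, the third cyclic derivatives therefore have order at most one. The fifth
ones have order zero and so are constant. Thus $X$ is polynomial in the cyclic coordinates, and
differentiation lowers its degree in them one step at a time.

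Suppose now that $\vec A$ and $W$ are polynomials. Let $X_j$ and $H_j$ be the parts of $X$ and $H$
homogeneous of degree $j$ in the momenta. Then
$\{X_j,H_2\}=-\{X_{j+1},H_1\}-\{X_{j+2},H_0\}$. If the right-hand side is polynomial, all
sufficiently high coordinate derivatives of $X_j$ are Killing tensors, so $X_j$ is polynomial. We
apply this for $j=2,1,0$ in turn and obtain the last assertion below.

\begin{Proposition}\label{descent}
Every quadratic integral is polynomial in the cyclic coordinates. If one of them has degree $d$ in
these coordinates, then every degree less than $d$ also occurs. If $\vec A$ and $W$ are
polynomials, every quadratic integral is polynomial in all the variables.
\end{Proposition}

Integrals independent of $z$ are functions of five variables annihilated by a nonzero vector field,
so at most four of them are independent. \emph{Maximal superintegrability therefore requires an
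integral that depends on $z$.}

\section{Quadratic superintegrability in Case I}\label{sec:I}

In this section the system satisfies \eqref{star} and does not belong to Case~II. Thus $U_1$ and
$U_2$ are both nonconstant for \emph{generic} $\kappa$, meaning all but finitely many values.

\subsection{Integrals independent of $z$}\label{sub:indep}

For each $\kappa$, such an integral is an integral of the planar system with potential
$U=\kappa A+V$. Its coefficient $N$ does not depend on $\kappa$, since its total order is at most
two. If $N\ne0$, then $A$ and $V$ solve the same equation \eqref{BD}. By Proposition~\ref{plane},
up to equivalence,
\begin{equation}\label{Ibcd}
\text{I.b:}\ \ A,V\in\E_1,\qquad \text{I.c:}\ \ A,V\in\E_2,\qquad\text{or}\qquad
\text{I.d:}\ \ A,V\in\E_3 .
\end{equation}
Conversely, in these classes \eqref{killing} has a solution with $N\neq0$ and $m$ affine in
$\kappa$. It gives an additional quadratic integral.

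Outside class I.d we have $U\notin\E_3$ for generic $\kappa$, so there is no odd integral. Outside
all three classes, every quadratic integral independent of $z$ is therefore a function of
$\kappa,h_1,h_2$.

If some quadratic integral depends on $z$, Proposition~\ref{descent} supplies one of the form
\begin{equation}\label{X}
X=zK+Y,\qquad K\neq0,
\end{equation}
where $K$ and $Y$ are independent of $z$, and $K=\partial_zX$ is an integral. We now determine when
such an $X$ exists.

\subsection{The class I.d}\label{sub:Id}

Let $A,V\in\E_3$ and put $\Omega^2=\kappa A_{xx}+V_{xx}$. Suppose that $\Omega^2\not\equiv0$. For
generic $\kappa$ the planar system is an isotropic oscillator, with some center $\bx_0(\kappa)$ and
with real or imaginary frequency $\Omega$. By Proposition~\ref{descent}, $X$ is a polynomial, so it
is also conserved along the complex solutions
\[
(x,y)=\bx_0+\bc_+e^{i\Omega t}+\bc_-e^{-i\Omega t},\qquad \bc_\pm\in\mathbb C^2 .
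\]
After the time $2\pi/\Omega$, the functions $K$ and $Y$ return to their values, while $z$ gains
\[
\frac{2\pi}{\Omega}\big(\kappa+A(\bx_0)+A_{xx}\,\bc_+\cdot\bc_-\big).
\]
Since $K\ne0$, this quantity vanishes identically. Hence $A_{xx}=0$, $\Omega$ is constant, and
$\kappa+A(\bx_0)=0$. But then $\Omega^2z+A_xp_1+A_yp_2$ is conserved, contrary to \eqref{star}.

Thus $A$ and $V$ are affine. A rotation, a shift of $\kappa$ and a translation give
\begin{equation}\label{max}
A=ax,\qquad V=vy,\qquad a\neq0 .
\end{equation}
Here $\dot p_1=-a\kappa$, $\dot p_2=-v$ and $\dot z=\kappa+ax$. One checks directly that
\begin{equation}\label{maxint}
p_1p_2+a\kappa y+vx,\qquad
3\kappa l_1-p_1l_3+2a\kappa xy+\frac{3v}{a}\,l_2-2vx^2
\end{equation}
are conserved. The first has $N\ne0$ and is independent of $z$, while the second depends on $z$.
So \eqref{max} is maximally superintegrable for every $v$, including $v=0$.

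\subsection{The determining equations outside class I.d}

Now $K$ is even in $(p_1,p_2)$, of the form \eqref{K}. Since $\dot X=K(\kappa+A)+\dot Y$, the even
part of $Y$ is conserved by itself and can be dropped. Hence
\[
X=zK-\xi_1p_1-\xi_2p_2,\qquad \xi=\kappa\,\eta(x,y)+\zeta(x,y),
\]
and $\dot X=0$ is equivalent to
\begin{gather}
\partial_x\xi_1=(\kappa+A)K^{11},\qquad \partial_y\xi_2=(\kappa+A)K^{22},\qquad
\partial_y\xi_1+\partial_x\xi_2=2(\kappa+A)N,\label{E1}\\
\xi\cdot\nabla U+(\kappa+A)\,m=0.\label{E2}
\end{gather}
Comparing degrees in $\kappa$ in \eqref{E2} gives $m=\kappa m_1+m_0$. The coefficients of
$\kappa^2$, $\kappa$ and $1$ are
\begin{gather}
\eta\cdot\nabla A+m_1=0,\label{k2}\\
\eta\cdot\nabla V+\zeta\cdot\nabla A+m_0+Am_1=0,\label{k1}\\
\zeta\cdot\nabla V+Am_0=0.\label{k0}
\end{gather}

When $N=0$, we have constants $K^{11}=k_1$ and $K^{22}=k_2$, and
$m=2k_1U_1+2k_2U_2+\ell(\kappa)$ with $\ell$ affine. Put
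$\rho=\partial_y\xi_1=-\partial_x\xi_2$. By \eqref{E1},
\begin{equation}\label{rho}
\rho_x=k_1g',\qquad \rho_y=-k_2f',
\end{equation}
so $\rho_{xx}=\rho_{yy}=0$. Applying $\partial_x\partial_y$ to \eqref{E2} and using \eqref{rho}, we
find
\begin{equation}\label{BDrho}
\rho U_1''+3\rho_xU_1'=\rho U_2''+3\rho_yU_2' .
\end{equation}
This is \eqref{BD} with $\rho$ in place of $N$. By Proposition~\ref{plane}, \emph{for generic
$\kappa$ the function $\rho$ is either zero or a nonconstant product}.

\subsection{The tensor $K^{ij}$ vanishes}

Assume that $K^{ij}\neq0$. We reach a contradiction in three steps.

\medskip
\noindent\emph{Step 1. Up to equivalence and a scaling of $X$, we have $A=bx+ay^{-2}$, and either}
\[
N=y,\quad b=0\qquad\textit{or}\qquad N=k_1=0,\quad k_2=1,\quad \partial_\kappa\rho=0 .
\]
Eliminating $\xi$ from \eqref{E1} gives the Saint-Venant condition
\[
\partial_y^2\big[(\kappa+A)K^{11}\big]+\partial_x^2\big[(\kappa+A)K^{22}\big]
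=2\partial_x\partial_y\big[(\kappa+A)N\big].
\]
By \eqref{killing}, it says that
\begin{equation}\label{SV}
N_{xy}=0,\qquad K^{11}g''+K^{22}f''=6(N_xg'+N_yf').
\end{equation}

Let $N\ne0$. By \eqref{SV} and Proposition~\ref{plane}, we may take $N=y$ and
$A=a_1(4x^2+y^2)+a_2x+ay^{-2}$. Then $K^{11}$ is constant and $K^{22}=\mathrm{const}-2x$. The
coefficient of $x$ in \eqref{SV} gives $a_1=0$, and the constant term then gives $a_2=0$.

Let $N=0$. By symmetry we may take $k_2=1$. By \eqref{E1},
$\eta=(k_1x+ry+t_1,\ y-rx+t_2)$, where $r=\partial_\kappa\rho$ and $t_1,t_2$ are constants. The two
first derivatives of \eqref{k2}, together with \eqref{SV}, read
\begin{equation}\label{three}
\eta_1f''+3k_1f'=rg',\qquad \eta_2g''+3g'=-rf',\qquad f''=-k_1g''=\mathrm{const}.
\end{equation}
Suppose that $r\ne0$. The $y$-derivatives of the first two equations give $g''=f''$ and then
$g''=0$. So $f'$ and $g'$ are constants, not both zero, and \eqref{three} forces $k_1f'g'\neq0$. By
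\eqref{rho}, $\rho$ is then not a product, which is impossible.

Hence $r=0$. After a translation, the second equation gives $g=ay^{-2}+\mathrm{const}$. The third
gives $k_1a=0$ and $f''=0$, and the first gives $k_1f'=0$. Since $\vec B\ne0$, we get $k_1=0$. A
shift of $\kappa$ removes the additive constant in $A$.

\medskip
\noindent\emph{Step 2. We have $a=0$.}
In both alternatives, $K^{22}=k(x)\neq0$ and $N=-\frac12k'y$. Write $\simeq$ for equality modulo
polynomials in $y$ with coefficients depending on $x$. Integrating \eqref{E1} and \eqref{killing}
in $y$ gives
\[
\eta_1\simeq\eta_2\simeq0,\qquad \zeta_2\simeq-\frac{ak}{y},\qquad \zeta_1\simeq0,\qquad
m_1\simeq\frac{2ak}{y^2},\qquad m_0\simeq2kG .
\]
Here $\zeta_1\simeq0$ because the terms in $1/y$ cancel in
$\partial_y\zeta_1=2AN-\partial_x\zeta_2$.

Suppose that $a\ne0$, and fix $x$ with $k(x)\neq0$. We have $\partial_y\eta_2=k$, and the
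coefficient of $y^{-3}$ in \eqref{k2} shows that $\eta_2=ky$. Equation \eqref{k1} now says that
\[
yG'+2G+4a^2y^{-4}
\]
is a Laurent polynomial with a pole of order at most three. Thus $G$ is a finite combination of
integer powers of $y$ and of $y^{-2}\ln|y|$, with most singular term $2a^2y^{-4}$. The coefficient
of $y^{-6}$ in \eqref{k0} is then $8a^3k+4a^3k\ne0$, a contradiction.

\medskip
\noindent\emph{Step 3. The remaining system violates \eqref{star}.}
We are left with the second alternative and $A=bx$, $b\neq0$. By \eqref{rho}, a translation in $y$
gives $\rho=-by$. So \eqref{BDrho} yields $V=c(4x^2+y^2)+vx+wy^{-2}$, up to a constant. Moreover,
\[
\xi_1=-\tfrac12by^2+\tau_1(\kappa),\qquad \xi_2=(\kappa+bx)y+\tau_2(\kappa),\qquad m=2G+\ell .
\]
The coefficient of $y^2$ in \eqref{E2} gives $bU_1'=8c(\kappa+A)$. Hence $c\neq0$, and $8cz+bp_1$
is an additional first-order integral.

\subsection{The case $K=\ell(\kappa)$}\label{sub:ell}

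We now know that $K=\ell(\kappa)\ne0$, with $\ell$ affine. By \eqref{rho}, $\rho$ is constant in
$x$ and $y$, so it is zero. Thus $\xi$ depends only on $\kappa$. The first derivatives of
\eqref{E2} are
\begin{equation}\label{sep}
\xi_1(\kappa f''+F'')+\ell f'=0,\qquad \xi_2(\kappa g''+G'')+\ell g'=0 .
\end{equation}

Suppose first that $f''=g''=0$, say with $f'=a\ne0$. Then $F''=c$ is a nonzero constant and
$\xi_1/\ell=-a/c$. If $G''\ne0$, then $\xi_2/\ell$ is also constant, and $X/\ell$ violates
\eqref{star}. Hence $G''=0$, and so $g'=0$. We obtain
\begin{equation}\label{Ie}
\text{I.e:}\qquad A=ax,\qquad V=\tfrac12cx^2+wx+vy,\qquad acv\neq0 .
\end{equation}
Conversely, for this system $S=cz+ap_1$ has the conserved derivative $\dot S=(c-a^2)\kappa-aw$.
Since $\dot p_2=-v$, the function $vS+p_2\dot S$ is an additional quadratic integral.

Otherwise we may suppose that $g''\ne0$. The second equation in \eqref{sep} shows that $\xi_2$ is a
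nonzero constant and that $\ell$ has degree one. Shifting $\kappa$ and scaling $X$, we arrange that
$\ell=\kappa$. Then $G'=v$ is constant and $g=ae^{by}+\mathrm{const}$, with $b=-1/\xi_2$.

Equation \eqref{k2} becomes $\eta_1f'=-1$, so $f'=c$ is a nonzero constant. The first equation in
\eqref{sep} gives $\xi_1=-\kappa/c$ and $F''=c^2$. Translate $x$ so that $F'=c^2x$, and write
$A=cx+ae^{by}+a_0$. Then \eqref{E2} reduces to $\kappa a_0-v/b=0$. Hence $a_0=v=0$, and
\begin{equation}\label{Ia}
\text{I.a:}\qquad A=cx+ae^{by},\qquad V=\tfrac12c^2x^2,\qquad abc\ne0 .
\end{equation}
This system has the additional integral $b\kappa(cz+p_1)+cp_2$.

\subsection{Maximal superintegrability}

Apart from \eqref{max}, only I.a and I.e have quadratic integrals that depend on $z$. In these two
classes, $U$ lies in no $\E_j$ for $\kappa\neq0$, even after a translation or an exchange of $x$
and $y$. For such $\kappa$, every quadratic integral of the planar system is a combination of
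$1,h_1,h_2$.

The map $(z,p_1,p_2)\mapsto(-z,-p_1,-p_2)$ reverses the flow. It is therefore enough to consider a
quadratic integral $Z$ that is even or odd under this map. Let $d\ge1$ be its degree in $z$. By the
preceding subsections and parity,
\[
\partial_z^{d-1}Z=\ell z-\xi_1p_1-\xi_2p_2=\ell\,T,
\]
where $\ell$ and $\xi$ are affine functions of $\kappa$ alone. The integral $T$ does not depend on
the choice of $Z$, since the difference of two such functions is an odd planar integral.

By \eqref{star} we have $\eta\ne0$, so $\ell T$ contains a term $p_jp_3$ with $j\in\{1,2\}$. In a
Killing tensor the coefficient of such a term is at most linear in $z$, just as $N_{xx}=0$ in
Section~\ref{sec:plane}. Hence $d\le2$. If $d=1$, then $Z=\ell T$. If $d=2$, then
$Z-\frac12\ell T^2$ is independent of $z$ and quadratic in $(p_1,p_2)$, so it is a function of
$\kappa,h_1,h_2$. Thus all quadratic integrals are functions of $\kappa,h_1,h_2,T$. This completes
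the proof of the following statement.

\begin{Proposition}\label{propI}
Let a system of Case~I satisfy \eqref{star} and not belong to Case~II. It has an additional
quadratic integral if and only if it is equivalent to one of I.a--I.e. It has five independent
quadratic integrals if and only if it is equivalent to \eqref{max}.
\end{Proposition}

\section{Quadratic superintegrability in Case II}\label{sec:II}

We again assume \eqref{star}. Put
\[
\by=(y,z),\qquad \bq=(p_2,p_3),\qquad \bA=(A_2,A_3),\qquad \bu=\bq+\bA,\qquad \bb=\bA'\not\equiv0 .
\]
Then $H=\frac12p_1^2+\Phi$, where $\Phi=\frac12|\bu|^2+W$, and $\dot\by=\bu$. Primes denote
$x$-derivatives at fixed $\bq$. Let $\Q_d$ be the space of quadratic integrals of degree at most
$d$ in $\by$.

For each $\bq$, an element of $\Q_0$ is an integral of a system with one degree of freedom. Hence
$\Q_0$ is spanned by $H$ and the polynomials in $\bq$ of degree at most two. By
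Proposition~\ref{descent}, an additional quadratic integral exists if and only if $\Q_1\ne\Q_0$.

\subsection{The direction of the magnetic field}

Let $X\in\Q_1\setminus\Q_0$. Its $\by$-derivatives belong to $\Q_0$. The part of $X|_{\by=0}$ that
is even in $p_1$ is conserved by itself and can be dropped. Thus
\[
X=\by\cdot\big(2\bk H+\bP(\bq)\big)-\xi\,p_1,\qquad \xi=\bw(x)\cdot\bu+s(x),
\]
where $\bk$ is a constant vector and $\bP$ has degree at most two. The coefficient of $p_1^2$ in
$\dot X=0$ gives $\xi'=\bk\cdot\bu$, that is,
\begin{equation}\label{ws}
\bw'=\bk,\qquad s'=-\bw\cdot\bb .
\end{equation}
With $\bR=2\bk\Phi+\bP$, the rest of $\dot X=0$ and its $x$-derivative read
\begin{gather}
\xi\Phi'+\bR\cdot\bu=0,\label{R1}\\
\xi\Phi''+3(\bk\cdot\bu)\Phi'+\bR\cdot\bb=0.\label{R2}
\end{gather}
For fixed $x$ and $t\in\mathbb R$, choose $\bq$ so that $\bu=t\bb$. Subtracting $t$ times
\eqref{R2} from \eqref{R1} eliminates $\bR$ and leaves the identity
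\begin{equation}\label{key}
(s+t\,\bw\cdot\bb)\big(W'-tW''-t^2\,\bb\cdot\bb'\big)=3t^2(\bk\cdot\bb)\big(W'+t|\bb|^2\big).
\end{equation}

We claim that $s=0$. Otherwise the coefficients of $1$, $t^2$ and $t^3$ in \eqref{key} give, in
turn, $W'=0$, $\bb\cdot\bb'=0$ and $\bk\cdot\bb=0$. So $\bb'=\theta(x)J\bb$, where $J$ is the
rotation through a right angle. If $\bk\ne0$, then $\theta=0$.

If $\bk=0$, then $\bw$ is constant. The cubic terms in $\bq$ of \eqref{R1} show that the quadratic
part of $\bP$ is $\mu(\bq)J\bq$ for a linear form $\mu$. The quadratic terms of \eqref{R2} then give
$\theta\,\bw\cdot\bq=\mu(\bq)$. If $\bw=0$, then $\mu=0$ and $X$ has first order, which
\eqref{star} excludes. So $\bw\neq0$ and $\theta$ is constant.

In either case $\bb=\theta J\bA+\bb_0$ with $\theta$ and $\bb_0$ constant. Since
$\dot p_1=-\bb\cdot\bu$, the function $p_1+(\bb_0-\theta J\bq)\cdot\by$ is conserved. This
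contradicts \eqref{star} and proves the claim.

Now \eqref{ws} gives $\bw\cdot\bb=0$, and \eqref{key} gives $\bk\cdot\bb=0$. If $\bw$ were zero, then
$\bk=0$, and \eqref{R1} and \eqref{R2} would make $\bP$ orthogonal to both $\bu$ and $\bb$. This
would force $\bP=0$ and $X=0$. Hence $\bw=x\bk+\bw_0$ is nonzero, and both constant vectors $\bk$
and $\bw_0$ are orthogonal to $\bb$. So $\bb$ has a fixed direction. After a rotation about the
$x$-axis and a gauge transformation, neither of which depends on $X$, we have
\[
\bA=(0,f(x)),\qquad \bw=(\omega(x),0),\qquad \xi=\omega p_2,
\]
where $\omega\ne0$ is affine. The Hamiltonian takes the form \eqref{caseI}, with
$U=\kappa f(x)+F(x)$.

\subsection{Reduction to one ordinary differential equation}

The second component of $\bR$ is now independent of $x$. By \eqref{R2}, it equals
$p_2\,\ell(\kappa)$, where $\ell=\nu\kappa+\lambda$ is affine and
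\begin{equation}\label{ODE}
\omega U''+3\omega'U'+\ell f'=0 .
\end{equation}
Equation \eqref{R1} determines the first component of $\bR$, and we obtain
\begin{equation}\label{wronskian}
X=p_2S-y\dot S,\qquad S=\ell z-\omega p_1,\qquad
\dot S=\ell\,(\kappa+f)+\omega U'-\omega'p_1^2 .
\end{equation}
Conversely, \eqref{ODE} says exactly that $\ddot S=0$. Since also $\ddot y=0$, the function
\eqref{wronskian} is a quadratic integral. It depends on $z$ if $\ell\ne0$, and on $y$ if $\ell=0$.
This pairing of two uniformly evolving quantities, also used for \eqref{Ie}, is an instance of the
Heisenberg-type constructions of \cite{GKNN,MSajW}.

By a translation and a scaling we take $\omega=1$ or $\omega=x$. Equation \eqref{ODE} splits into
\[
\omega f''+(3\omega'+\nu)f'=0,\qquad \omega F''+3\omega'F'+\lambda f'=0 .
\]
In a gauge where $f$ has no additive constant, and up to a constant in $F$, the solutions are
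\begin{equation}\label{listII}
\begin{array}{lllll}
\text{II.a:}&\omega=1,&\nu=-b\ne0,& f=ae^{bx},& F=ce^{bx}+wx,\\[2pt]
\text{II.b:}&\omega=x,&\nu=-n-2\ne0,-2,& f=a|x|^n,& F=c|x|^n+wx^{-2},\\[2pt]
\text{II.c:}&\omega=x,&\nu=-2,& f=a\ln|x|,& F=c\ln|x|+wx^{-2},\\[2pt]
\text{II.d:}&\omega=x,&\nu=0,& f=ax^{-2},& F=(c\ln|x|+w)x^{-2},\\[2pt]
\text{II.e:}&\omega=1,&\nu=0,& f=ax,& F=\frac12cx^2+wx.
\end{array}
\end{equation}
Here $a\ne0$, while $c$, which is proportional to $\lambda$, and $w$ are arbitrary.

\subsection{Maximal superintegrability}

If $U''=0$, the system is equivalent to \eqref{max} with $v=0$. Assume that $U''\ne0$.

The function $\omega$ determines $\ell$ and $X$, and the admissible functions $\omega$, together
with zero, form a linear space. Suppose that it contains both $1$ and $x$. Then $f''/f'$ and
$xf''/f'$ are constant, so $f''=0$. Next, $F''$ and $xF''+3F'$ are constant, so $F''=0$. This is
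excluded, and hence $\Q_1=\Q_0+\mathbb RX$. If all quadratic integrals lie in $\Q_1$, only four of
them are independent.

Otherwise there is some $Z\in\Q_2\setminus\Q_1$. For any such $Z$ we have $Z_y\equiv c_1X$ and
$Z_z\equiv c_2X$ modulo $\Q_0$, with constants $(c_1,c_2)\ne(0,0)$. Equality of the mixed
derivatives gives
\[
c_1\ell\,p_2=-c_2\dot S .
\]
Both sides vanish, because $\dot S$ does not involve $p_2$. Also $\dot S\ne0$: for $\ell\ne0$ this
follows from \eqref{star}, and for $\ell=0$ from \eqref{wronskian}. Therefore $c_2=0$ and $\ell=0$.

Since $U''\ne0$, equation \eqref{ODE} now gives $\omega=x$ and $U=(a\kappa+w)x^{-2}$, up to terms
independent of $x$. This system has the integral
\[
Z_0=l_3^2+2(a\kappa+w)\,y^2/x^2 .
\]
As $c_1$ determines $Z$ modulo $\Q_1$, we get $\Q_2=\Q_1+\mathbb RZ_0$. An integral of degree three
in $\by$ would have a third derivative equal to a nonzero multiple of
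$\partial_y^2Z_0=2p_1^2+\cdots$. This is impossible, since third derivatives have order at most one.
Thus all quadratic integrals lie in $\Q_0+\mathbb RX+\mathbb RZ_0$. They are independent of $z$, so
at most four are independent. We conclude as follows.

\begin{Proposition}\label{propII}
Let a system of Case~II satisfy \eqref{star}. It has an additional quadratic integral if and only
if it is equivalent to one of II.a--II.e. It has five independent quadratic integrals if and only
if it is equivalent to \eqref{max}.
\end{Proposition}

\section{Conclusions}\label{sec:conclusions}

\subsection{Superintegrable systems with second-order integrals}

Every system found above can be written with $\vec A=(0,0,A)$. Its gauge invariant data are then
\begin{equation}\label{BW}
\vec B=(A_y,-A_x,0),\qquad W=V-\tfrac12A^2 .
\end{equation}
Propositions~\ref{propI} and~\ref{propII} together give the classification.

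\begin{Theorem}\label{main}
Consider a system of Case~I or Case~II with $\vec B\not\equiv0$ and with no additional first-order
integral. It has an additional quadratic integral if and only if it is equivalent to \eqref{BW},
with $A$ nonconstant and $(A,V)$ in one of the following classes:
\[
\begin{array}{lll}
\mathrm{I.a}& A=cx+ae^{by},& V=\frac12c^2x^2,\quad abc\neq0,\\[3pt]
\mathrm{I.b}& \multicolumn{2}{l}{A,V\in\operatorname{span}\{1,\,x^2+y^2,\,x^{-2},\,y^{-2}\},}\\[3pt]
\mathrm{I.c}& \multicolumn{2}{l}{A,V\in\operatorname{span}\{1,\,4x^2+y^2,\,x,\,y^{-2}\},}\\[3pt]
\mathrm{I.d}& \multicolumn{2}{l}{A,V\in\operatorname{span}\{1,\,x^2+y^2,\,x,\,y\},}\\[3pt]
\mathrm{I.e}& A=ax,& V=\frac12cx^2+wx+vy,\quad cv\ne0,\\[3pt]
\mathrm{II.a}& A=ae^{bx},& V=ce^{bx}+wx,\\[3pt]
\mathrm{II.b}& A=a|x|^n,& V=c|x|^n+wx^{-2},\quad n\in\mathbb R\setminus\{0,-2\},\\[3pt]
\mathrm{II.c}& A=a\ln|x|,& V=c\ln|x|+wx^{-2},\\[3pt]
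\mathrm{II.d}& A=ax^{-2},& V=(c\ln|x|+w)x^{-2},\\[3pt]
\mathrm{II.e}& A=ax,& V=\frac12cx^2+wx.
\end{array}
\]
It has five independent quadratic integrals if and only if it is equivalent to the subclass
$A=ax$, $V=vy$ of\/ \textup{I.d}, that is, to
\[
\vec B=(0,-a,0),\qquad W=vy-\tfrac12a^2x^2 .
\]
\end{Theorem}

\subsection{Comparison with the published list}

Classes I.a--I.d and II.a--II.d are the eight classes of \cite[Section 9.1]{MS20}, with the same
labels and renamed parameters. In I.a, a translation has removed one parameter. In II.d, a rotation
has moved the field from the $z$-axis to the $y$-axis. The maximally superintegrable subclass is
the one found there. Systems violating \eqref{star} are not reclassified here; for them we refer,
as \cite{MS20} does, to \cite{MSW,MS17}.

Classes I.e and II.e form the single family
\[
\vec B=(0,-a,0),\qquad W=\tfrac12\big(c-a^2\big)x^2+wx+vy ,
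\]
which contains \eqref{example}. We check that its members with $c\ne0,a^2$ are missing from the
published list.

First, they satisfy \eqref{star}. The leading term of a first-order integral is a Killing field
preserving $\vec B$ and $W$. The fields preserving $\vec B$ are $(t_1+rz,\ t_2,\ t_3-rx)$, and
invariance of $W$ forces $t_1=r=vt_2=0$. Only $p_3$ remains, together with $p_2$ when $v=0$.

Second, they are inequivalent to the members of the eight classes. In those classes, a constant
field together with a nonconstant polynomial $W$ occurs only in I.c, I.d and II.b with $n=1$. If,
in addition, $W$ is affine in the direction of $\vec B$, then $V$ is affine, so
$\Delta W=-|\vec B|^2$. In the family above, $W$ is affine in the direction of $\vec B$, but
$\Delta W=c-|\vec B|^2$.

This family is encountered in \cite[Section 8.2]{MS20} and is set aside after reduction to a planar
system. Its additional integral depends on $z$, so that reduction does not detect it.

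\end{document}
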